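\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\IP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}

\title[Hurewicz spaces and Miller forcing]{Which Hurewicz spaces survive Miller forcing?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the metrizable spaces whose Hurewicz property is preserved by Miller forcing, and those for which it is preserved by Sacks forcing. We answer both parts of a question of Repov\v{s} and Zdomskyy: Sierpi\'nski sets remain Hurewicz, even after iterating Miller forcing, whereas the preservation of all Hurewicz spaces without Cantor subsets is independent of ZFC.
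\end{abstract}

\maketitle

\section{Introduction}

Call a sequence $\la U_n:n\in\w\ra$ of sets a \emph{$\gamma$-cover} of $X$ if each point of $X$ lies in all but finitely many $U_n$. A space $X$ is \emph{Hurewicz} \cite{Hur} if from any open covers $\U_n$ of $X$, $n\in\w$, one can choose finite $\V_n\subset\U_n$ so that $\la\bigcup\V_n:n\in\w\ra$ is a $\gamma$-cover. It is \emph{Rothberger} if one can choose $U_n\in\U_n$ which together cover $X$. It satisfies $\mathsf S_1(\Gamma,\Gamma)$ if from any sequence of open $\gamma$-covers one can choose one member of each and get a $\gamma$-cover. For Lindel\"of spaces, $\mathsf S_1(\Gamma,\Gamma)$ implies the Hurewicz property; see \cite{JMSS}.

\emph{All spaces below are separable and metrizable.} In a forcing extension, a space from the ground model $V$ keeps its points, and its old open sets form a base. By the Miller model we mean the extension of a model of GCH by the countable support iteration of Miller forcing of length $\w_2$.

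The Hurewicz property is preserved by finite products in the Laver model \cite{Zdo19}, but not in the Miller model \cite{RZ}. Repov\v{s} and Zdomskyy obtained the latter result by proving that $\gamma$-spaces, which form a small subclass of the Hurewicz spaces, are preserved by iterations of posets with a property they called $(\dagger)$. Cohen forcing has $(\dagger)$, and a Hurewicz space which stays Hurewicz after Cohen forcing must be Rothberger \cite{MTZ}. So $(\dagger)$ alone cannot preserve all Hurewicz spaces. This led them to ask \cite[Question~1.2]{RZ} whether Miller forcing preserves the Hurewicz property of spaces containing no copy of $2^\w$, and whether it does so for Sierpi\'nski sets. (A \emph{Sierpi\'nski set} is an uncountable subset of $2^\w$ meeting each null set in a countable set.)

Our first theorem identifies, in terms of the ground model alone, the spaces that survive. For $F\subset X\times Z$ and $x\in X$ we write $F_x=\{z:\la x,z\ra\in F\}$.

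\begin{theorem}\label{char}
For a Hurewicz space $X\in V$ the following are equivalent.
\begin{enumerate}
\item $X$ remains Hurewicz after Miller forcing.
\item $X$ remains Hurewicz in some forcing extension which contains a real unbounded over $V$ and in which $\w^\w\cap V$ is non-meager.
\item In $V$ there is no closed $F\subset X\times\w^\w$ such that all $F_x$ are $\sigma$-compact and $\bigcup_{x\in X}F_x=\w^\w$.
\end{enumerate}
The same holds for Sacks forcing, with ``a new real'' in place of ``a real unbounded over $V$'' in $(2)$, and with $2^\w$ and ``countable'' in place of $\w^\w$ and ``$\sigma$-compact'' in $(3)$.
\end{theorem}

Thus, among the posets which keep the old reals non-meager and add an unbounded real, Miller forcing destroys the fewest Hurewicz spaces. Spaces which are not Hurewicz in $V$ do not become Hurewicz after Miller or Sacks forcing, by Lemma~\ref{basic}. The next theorem answers the question from \cite{RZ}.

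\begin{theorem}\label{answer}
\begin{enumerate}
\item Every Sierpi\'nski set from $V$ satisfies $\mathsf S_1(\Gamma,\Gamma)$, and hence is Hurewicz, after any countable support iteration of Miller forcing.
\item Under CH there is a Hurewicz space without copies of $2^\w$ which is Hurewicz neither after Miller forcing nor after Sacks forcing.
\item If $V$ is the Miller model, then every Hurewicz space without copies of $2^\w$ remains Hurewicz after Miller forcing and after Sacks forcing.
\end{enumerate}
\end{theorem}

Item (1) is not explained by the set staying Sierpi\'nski: Judah and Shelah \cite{JS} showed that a Miller real destroys that property. Item (1) also gives, in the Miller model, a Hurewicz set without copies of $2^\w$ which is not null, and so not Rothberger. In the model of Goldstern, Judah and Shelah, by contrast, all such Hurewicz sets are Rothberger \cite{HSZ}.

Finally, the preservation theorem of \cite{RZ} has an analogue for a larger class, which is optimal in view of the result on Cohen forcing quoted above.

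\begin{theorem}\label{gn}
Let $\IP$ satisfy $(\dagger)$. A space is both Hurewicz and Rothberger in $V$ if and only if it is so in $V^\IP$. In particular, a ground model space is Rothberger in the Miller model if and only if it is Hurewicz and Rothberger in $V$.
\end{theorem}

The way we apply $(\dagger)$ comes from \cite{RZ}, and our results on iterations depend on the iteration theorem of Haberl, Szewczak and Zdomskyy \cite{HSZ}. Our characterization concerns a single forcing step. We do not obtain a preservation theorem for arbitrary Hurewicz spaces under iterations, and the following remains open.

\begin{question}
Suppose that $X$ remains Hurewicz after adding one Miller real. Does it remain Hurewicz after every countable support iteration of Miller forcing?
\end{question}

\section{Proof of Theorem~\ref{char}}

The theorem will follow from Lemmata~\ref{basic}, \ref{suff}, \ref{trees}, and \ref{nec}. We use the form of $(\dagger)$ given in \cite[Section~2]{HSZ}.

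\begin{definition}
A poset $\IP$ satisfies $(\dagger)$ if the following holds. Let $M\ni\IP$ be a countable elementary submodel of a large enough $H(\theta)$, let $p\in\IP\cap M$, and let $\phi_i:\IP\cap M\to\IP\cap M$, $i\in\w$, satisfy $\phi_i(r)\le r$ for all $r$. Then some $(M,\IP)$-generic $q\le p$ forces that the generic filter meets the range of every $\phi_i$.
\end{definition}

The maps $\phi_i$ need not belong to $M$. Miller, Sacks and Cohen forcing satisfy $(\dagger)$ by \cite[Lemma~2.5]{RZ}, and $(\dagger)$ is preserved by countable support iterations \cite[Section~2]{HSZ}. Whenever we apply $(\dagger)$, the model $M$ is assumed to contain the names and conditions under discussion.

\begin{lemma}\label{basic}
Let $\IP$ satisfy $(\dagger)$.
\begin{enumerate}
\item $\w^\w\cap V$ is non-meager in $V^\IP$.
\item If $X\in V$ is Hurewicz in $V^\IP$, then it is Hurewicz in $V$.
\end{enumerate}
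\end{lemma}

\begin{proof}
(1) Let $t:\w^{<\w}\to\w^{<\w}$ satisfy $s\subsetneq t(s)$ for all $s$, and put
$$C(t)=\{b\in\w^\w: t(s)\subset b\text{ for infinitely many }s\}.$$
Every meager set misses some $C(t)$. Indeed, cover it by an increasing sequence of nowhere dense sets $N_n$ and choose $t(s)$ with $[t(s)]\cap N_{|s|}=\emptyset$.

Let $\dot t$ name such a function and let $p\in\IP$. Enumerate $\w\times(\IP\cap M)$ as $\{\la i_k,r_k\ra:k\in\w\}$ without repetitions. Starting from $s_0=\emptyset$, choose $s_{k+1}$ and a condition $\phi_{i_k}(r_k)\le r_k$ in $M$ forcing $\dot t(s_k)=s_{k+1}$. The condition $q\le p$ given by $(\dagger)$ forces $\dot t(s_k)=s_{k+1}$ for infinitely many $k$. So it forces the ground model real $\bigcup_ks_k$ into $C(\dot t)$.

(2) Suppose that $X$ is not Hurewicz in $V$. Then there are open covers $\{U_{n,k}:k\in\w\}$ of $X$ such that the functions $f_x(n)=\min\{k:x\in U_{n,k}\}$, $x\in X$, form an unbounded family with respect to $\le^*$. It suffices to show that this family stays unbounded.

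Let $\dot f$ name an element of $\w^\w$ and let $p\in\IP$. For $r\in\IP\cap M$ choose $f_r\in\w^\w$ such that each initial segment of $f_r$ is forced to be an initial segment of $\dot f$ by some condition below $r$. There is $x\in X$ with $f_x\not\le^*f_r$ for all these countably many $r$. By elementarity we can choose $\phi_i(r)\le r$ in $M$ forcing $\dot f(n)<f_x(n)$ for some $n\ge i$. The condition $q\le p$ given by $(\dagger)$ forces $f_x\not\le^*\dot f$.
\end{proof}

For a space $X\in V$ we fix a countable base $\B=\{B_n:n\in\w\}\in V$. It is enough to consider covers by members of $\B$.

\begin{definition}
Let $\dot\U$ be a $\IP$-name for a subfamily of $\B$ covering $X$, and let $p\in\IP$. A \emph{trace of $\dot\U$ below $p$} is a family $\U\subset\B$ in $V$ which covers $X$ and has the following property: for every finite $\V\subset\U$, some $r\le p$ forces $\V\subset\dot\U$.
\end{definition}

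\begin{lemma}\label{suff}
Let $X$ be Hurewicz and let $\IP$ satisfy $(\dagger)$. If every $\dot\U$ as above has a trace below every condition, then $X$ is Hurewicz in $V^\IP$.
\end{lemma}

\begin{proof}
Let $\dot\U_n$, $n\in\w$, name covers of $X$ by members of $\B$, and let $p\in\IP$. For $n\in\w$ and $r\in\IP\cap M$ choose a trace $\U_{n,r}$ of $\dot\U_n$ below $r$. There are only countably many pairs $\la n,r\ra$. Hence there are finite $\V_{n,r}\subset\U_{n,r}$ such that each $x\in X$ lies in $\bigcup\V_{n,r}$ for all but finitely many pairs. Since $\V_{n,r}\in M$, some $\phi_n(r)\le r$ in $M$ forces $\V_{n,r}\subset\dot\U_n$.

Let $q\le p$ be given by $(\dagger)$ and let $G\ni q$ be generic. For every $n$ pick $r_n$ with $\phi_n(r_n)\in G$. Then $\V_{n,r_n}\subset\dot\U_n^G$, and $\la\bigcup\V_{n,r_n}:n\in\w\ra$ is a $\gamma$-cover of $X$.
\end{proof}

We treat the two posets together. In the Miller case let $D=\w$, and call a closed subset of $D^\w$ \emph{small} if it is $\sigma$-compact. In the Sacks case let $D=2$, and call it small if it is countable. A closed set which is not small contains all branches of a superperfect tree in the first case \cite{Kec77}, and of a perfect tree in the second.

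\begin{lemma}\label{trees}
Suppose that $X$ satisfies condition $(3)$ of Theorem~\ref{char} for Miller (respectively, Sacks) forcing. Then every name $\dot\U$ for a cover of $X$ by members of $\B$ has a trace below every Miller (respectively, Sacks) tree $T$.
\end{lemma}

\begin{proof}
For a tree $S$ and $t\in S$, let $S_t$ consist of the nodes of $S$ comparable with $t$. By fusion we find a condition $S\le T$ and an order isomorphism $s\mapsto t_s$ from $D^{<\w}$ onto the splitting nodes of $S$ such that $S_{t_s}$ decides ``$B_n\in\dot\U$'' whenever $n<|s|$. For $b\in D^\w$ put
$$\U(b)=\{B_n: S_{t_{b\uhr(n+1)}}\forces B_n\in\dot\U\},$$
and let
$$F=\Big\{\la x,b\ra\in X\times D^\w: x\notin\bigcup\U(b)\Big\}.$$
The set $F$ is closed, since whether $B_n\in\U(b)$ depends only on $b\uhr(n+1)$.

We claim that all $F_x$ are small. Otherwise some $F_x$ contains all branches of a superperfect (respectively, perfect) tree $R$. The downward closure of $\{t_s:s\in R\}$ is then a condition $S'\le S$. Suppose that $x\in B_n$. The conditions $S_{t_s}$ with $s\in R$ and $|s|=n+1$ are predense below $S'$, and each of them forces $B_n\notin\dot\U$. Therefore $S'$ forces that $\dot\U$ does not cover $x$, a contradiction.

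By $(3)$ there is $b\in D^\w$ outside all $F_x$, which means that $\U(b)$ covers $X$. Every finite subset of $\U(b)$ is forced into $\dot\U$ by $S_{t_{b\uhr n}}$ for large $n$. So $\U(b)$ is a trace below $T$.
\end{proof}

\begin{lemma}\label{nec}
In $V$, let $F\subset X\times D^\w$ be closed, with all $F_x$ small. Let $W$ be a forcing extension in which $X$ is Hurewicz. Suppose that $W$ contains $m\in D^\w$ which is unbounded over $V$ in the Miller case, and not in $V$ in the Sacks case. Then the ground model set $\bigcup_{x\in X}F_x$ is meager in $W$.
\end{lemma}

\begin{proof}
In $V$, for $s\in D^{<\w}$ let $U_s$ be the union of all open $U\subset X$ with $(U\times[s])\cap F=\emptyset$. Then $U_s\subset U_{s'}$ for $s\subset s'$, and $F_x$ is the set of branches of the tree $T_x=\{s:x\notin U_s\}$.

In the Miller case there is $g_x\in V$ such that every branch of $T_x$ is $\le^*g_x$. In the Sacks case there is a sequence in $V$ listing all branches of $T_x$. Both statements are $\mathbf\Pi^1_1$, so they remain true in $W$. It follows that $s\cat m$ is not a branch of $T_x$, for any $s\in D^{<\w}$ and $x\in X$.

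Thus, for each $s$, the sets $U_{s\cat(m\uhr l)}$, $l\in\w$, form an increasing open cover of $X$. By the Hurewicz property in $W$ there are nodes $t(s)=s\cat(m\uhr l_s)$ such that each $x\in X$ lies in $U_{t(s)}$ for all but finitely many $s$. Consequently, an element of $F_x$ extends $t(s)$ for only finitely many $s$. On the other hand, for each $n$ the set $\bigcup_{|s|\ge n}[t(s)]$ is open and dense. The intersection of these sets is comeager and misses every $F_x$.
\end{proof}

We can now prove Theorem~\ref{char}. The implication $(1)\Rightarrow(2)$ follows from Lemma~\ref{basic}(1), because Miller forcing adds an unbounded real and Sacks forcing adds a new real. If $(3)$ fails, then Lemma~\ref{nec} shows that $D^\w\cap V$ is meager in any extension which has a real of the required kind and in which $X$ is Hurewicz. Since $\w^\w$ is homeomorphic to a cocountable subset of $2^\w$, the set $2^\w\cap V$ is meager exactly when $\w^\w\cap V$ is. This gives $(2)\Rightarrow(3)$. Finally, $(3)\Rightarrow(1)$ follows from Lemmata~\ref{trees} and \ref{suff}. \qed

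\section{Proofs of Theorems~\ref{answer} and \ref{gn}}

The three items of Theorem~\ref{answer} rest on Lemmata~\ref{sier}, \ref{example}, and \ref{size}, respectively. We denote the usual measure on $2^\w$ by $\mu$.

\begin{lemma}\label{sier}
Let $S$ be a Sierpi\'nski set. If $\IP$ satisfies $(\dagger)$ and preserves the outer measure of $S$, then $S$ satisfies $\mathsf S_1(\Gamma,\Gamma)$ in $V^\IP$.
\end{lemma}

\begin{proof}
Fix a Borel set $E\supset S$ with $\mu(E)=\mu^*(S)$. In the extension, every measurable superset of $S$ contains almost all of $E$. For each $n$ let $\la\dot U_{n,k}:k\in\w\ra$ name a $\gamma$-cover of $S$ by open subsets of $2^\w$. It is forced that almost every point of $E$ lies in $\dot U_{n,k}$ for all large $k$, and hence that $\lim_k\mu(E\setminus\dot U_{n,k})=0$.

Let $p\in\IP$, and fix positive rationals $\varepsilon_{n,l,r}$ with finite sum, where $n,l\in\w$ and $r\in\IP\cap M$. For each such triple choose $k(n,l,r)\ge l$, a clopen set $K_{n,l,r}$, and a condition $\phi_{n,l}(r)\le r$ in $M$ such that
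$$\mu(E\setminus K_{n,l,r})<\varepsilon_{n,l,r}\quad\text{and}\quad\phi_{n,l}(r)\forces K_{n,l,r}\subset\dot U_{n,k(n,l,r)}.$$
Let $C$ be the set of points of $S$ lying outside $K_{n,l,r}$ for infinitely many triples. By the Borel--Cantelli lemma $C$ is null. Since $C\in V$ and $S$ is Sierpi\'nski in $V$, it is countable. Write $C$ as an increasing union of finite sets $C_n$.

Let $q\le p$ be given by $(\dagger)$ for the maps $\phi_{n,l}$, and let $G\ni q$ be generic. In $V[G]$ choose $l_n$ such that $C_n\subset\dot U^G_{n,k}$ for all $k\ge l_n$, and then $r_n$ such that $\phi_{n,l_n}(r_n)\in G$. The set $\dot U^G_{n,k(n,l_n,r_n)}$ contains $C_n\cup K_{n,l_n,r_n}$. Therefore these sets form a $\gamma$-cover of $S$.
\end{proof}

The next lemma is due to Szewczak, Weiss and Zdomskyy \cite{SWZ}; see \cite{MPZ} for related constructions from Sierpi\'nski sets. We include a short proof for completeness.

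\begin{lemma}[CH]\label{example}
There is a Hurewicz $X\subset2^\w\times2^\w$ which contains no copy of $2^\w$ and whose projection to the first coordinate is $2^\w$.
\end{lemma}

\begin{proof}
Let $A^\alpha$, $\alpha<\w_1$, list the Borel subsets of $2^\w\times2^\w$ all of whose vertical sections have measure one. Let $\la z_\alpha,C_\alpha\ra$, $\alpha<\w_1$, list the pairs consisting of a point of $2^\w$ and a compact set of positive measure. Choose
$$y_\alpha\in C_\alpha\cap\bigcap_{\beta\le\alpha}(A^\beta)_{z_\alpha}$$
and put $X=\{\la z_\alpha,y_\alpha\ra:\alpha<\w_1\}$. Every vertical section of $X$ has outer measure one, and every $X\setminus A^\alpha$ is countable.

Let $\U_n$, $n\in\w$, be covers of $X$ by clopen subsets of $2^\w\times2^\w$. All vertical sections of $\bigcup\U_n$ have measure one. The section of a clopen set over $z$ is a locally constant function of $z$. So by compactness there are finite $\V_n\subset\U_n$ such that all vertical sections of $\bigcup\V_n$ have measure at least $1-2^{-n}$. The set of points lying in all but finitely many $\bigcup\V_n$ is one of the $A^\alpha$, so it omits only countably many points of $X$. Enumerate these and enlarge $\V_n$ to cover the first $n$ of them. This shows that $X$ is Hurewicz.

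Now let $P\subset X$ be compact. If some $P_z$ had positive measure, it would contain an uncountable compact null set $N$. The complement of $\{z\}\times N$ would then be some $A^\alpha$ with $X\setminus A^\alpha$ uncountable. So all $P_z$ are null. Hence the complement of $P$ is one of the $A^\alpha$, and $P$ is countable.
\end{proof}

A set $Y\subset2^\w$ is \emph{universally meager} if all subsets of $2^\w$ Borel isomorphic to $Y$ are meager. In the Miller model such sets have size at most $\w_1$ \cite{HSZ}. For subspaces of $2^\w$ the following lemma is noted in \cite{HSZ}. We repeat the argument of Zakrzewski \cite{Zak} on which it rests, in order to cover all metrizable spaces.

\begin{lemma}\label{size}
In the Miller model, every Hurewicz space $X$ without copies of $2^\w$ has size at most $\w_1$.
\end{lemma}

\begin{proof}
Embed $X$ into $Z=[0,1]^\w$. Since $Z$ is Borel isomorphic to $2^\w$, it suffices to show that $Y$ is meager whenever $Y\subset2^\w$ and $h:Y\to X$ is a Borel isomorphism.

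Suppose that $Y$ is non-meager in every nonempty open subset of a nonempty open set $O$. Extend $h$ to a Borel map from $2^\w$ to $Z$, and take a dense $G_\delta$ set $A\subset O$ on which $h$ is continuous. For every nonempty open $O'\subset O$ the analytic set $h[A\cap O']$ is uncountable. So it contains a copy of $2^\w$ and is not included in $X$. Hence there is a countable dense $Q\subset A$ with $h[Q]\cap X=\emptyset$.

Since $X$ is Hurewicz, there is a $\sigma$-compact $K$ with $X\subset K\subset Z\setminus h[Q]$ \cite[Theorem~5.7]{JMSS}. The set $A\cap h^{-1}[K]$ is $F_\sigma$ in $A$ and misses $Q$, so it is meager. But it contains $Y\cap A$, a contradiction.
\end{proof}

We turn to Theorem~\ref{answer}. Countable support iterations of Miller forcing satisfy $(\dagger)$ and preserve outer measure; for the latter see \cite[Sections~6.3 and 7.3]{BJ}. So item (1) follows from Lemma~\ref{sier}.

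For item (2), take $X$ from Lemma~\ref{example} and regard $D^\w$ as a subspace of $2^\w$. The set
$$F=\{\la\la z,y\ra,b\ra\in X\times D^\w: z=b\}$$
is closed, its sections have at most one point, and they cover $D^\w$. By Theorem~\ref{char}, both posets destroy the Hurewicz property of $X$.

For item (3), recall that $\mathfrak d=\mathfrak c=\w_2$ in the Miller model. Thus $D^\w$ is not a union of $\w_1$ small sets. By Lemma~\ref{size}, every Hurewicz space without copies of $2^\w$ satisfies both versions of condition $(3)$ of Theorem~\ref{char}. \qed

\medskip

It remains to prove Theorem~\ref{gn}. In the Rothberger game on $X$, in each of $\w$ rounds the first player presents an open cover and the second picks one of its members. The second player wins if the chosen sets cover $X$. By a theorem of Pawlikowski \cite{Paw}, the first player has no winning strategy when $X$ is Rothberger.

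\begin{lemma}\label{game}
Let $X$ be Rothberger, $r\in\IP$, and let $\dot\U_n$, $n\in N$, name covers of $X$ by members of $\B$, where $N\subset\w$ is infinite. Then there are $U_n\in\B$, $n\in N$, which cover $X$ and are such that for each finite $J\subset N$ some condition below $r$ forces $U_n\in\dot\U_n$ for all $n\in J$.
\end{lemma}

\begin{proof}
Index the rounds by $N$. The first player keeps a current condition, initially $r$. In round $n$ he presents the family of all $B\in\B$ which some extension of the current condition forces into $\dot\U_n$. This family covers $X$. When the opponent picks $U_n$, he replaces the current condition by an extension forcing $U_n\in\dot\U_n$. Any play which defeats this strategy gives the required sets.
\end{proof}

Suppose that $X$ is Hurewicz and Rothberger in $V$. Applied to a constant sequence of names, Lemma~\ref{game} produces traces. So $X$ is Hurewicz in $V^\IP$ by Lemma~\ref{suff}.

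To see that it stays Rothberger, let $\dot\U_n$, $n\in\w$, name covers of $X$ by members of $\B$, and let $p\in\IP$. Fix pairwise disjoint infinite sets $N_{i,r}\subset\w$ for $i\in\w$ and $r\in\IP\cap M$. Apply Lemma~\ref{game} to each $r$ and $N_{i,r}$, obtaining sets $U_n$. By the Hurewicz property there are finite $J_{i,r}\subset N_{i,r}$ such that each point of $X$ lies in $\bigcup_{n\in J_{i,r}}U_n$ for all but finitely many pairs $\la i,r\ra$. Choose $\phi_i(r)\le r$ in $M$ forcing $U_n\in\dot\U_n$ for all $n\in J_{i,r}$. The condition $q\le p$ given by $(\dagger)$ forces that the sets $U_n$ which belong to $\dot\U_n$ cover $X$.

Conversely, suppose that $X$ is Hurewicz and Rothberger in $V^\IP$. It is Hurewicz in $V$ by Lemma~\ref{basic}(2). Let $\{U_{n,k}:k\in\w\}$, $n\in\w$, be a sequence of open covers of $X$ in $V$, and split $\w$ into infinite sets $N_i$, $i\in\w$. In the extension there is $f\in\w^\w$ such that $\{U_{n,f(n)}:n\in N_i\}$ covers $X$ for each $i$. There are also finite $J_i\subset N_i$ such that the sets $\bigcup_{n\in J_i}U_{n,f(n)}$ form a $\gamma$-cover. The functions which agree with $f$ on infinitely many $J_i$ form a comeager set. By Lemma~\ref{basic}(1) one of them, say $g$, lies in $V$. Then $\{U_{n,g(n)}:n\in\w\}$ covers $X$, so $X$ is Rothberger in $V$.

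The last assertion of Theorem~\ref{gn} follows because $\mathfrak u<\mathfrak g$ holds in the Miller model, and under this inequality all Rothberger spaces are Hurewicz \cite{Zdo05}. \qed

\end{document}
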